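# Exact Conversion of Axiomatic to Operational Models: Four Costs and a Decision Procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axiomatic model constrains complete executions, while an operational model must decide each step from a summary of the past. For the μspec framework, it is known that some axioms have no equivalent finite-state operational model, and that certain universal axioms have finite-state models once reorderings are bounded. Which axioms can be converted exactly, and at what cost, has remained open.

We settle this for all universal μspec axioms, with no reordering bound and no extensibility assumption. On programs of $m$ instructions, the smallest equivalent deterministic operational model needs $O(1)$, $\Theta(\log m)$, $\Theta(m)$ or $\Theta(m\log m)$ bits of state. No other rate occurs. In the first three cases the same bound holds in terms of the number of instructions in flight, however long the program is. The case is decidable from the axioms, and an asymptotically optimal model can be synthesised. In particular, the existence of a sound and complete finite-state model is decidable. For unrestricted axioms it is undecidable.

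## I. Introduction

An axiomatic model says which executions of a system are legal. An operational model says what may happen next, and this is the form that model checkers consume. Equivalent pairs have been built by hand for x86-TSO, Power, release/acquire and ARMv8 [3]–[6].

Godbole, Manerkar and Seshia [1] asked for an automatic conversion, working in the microarchitectural specification language μspec [2]. They exhibited a set of axioms with no equivalent finite-state model. For universal axioms satisfying an extensibility condition, they constructed sound finite-state models that cover the executions with bounded reordering.

Three questions remain. Which axioms have an equivalent finite-state model? When there is none, how much must an equivalent model remember? Can a tool find the best model? We answer all three for universal axioms.

Our contributions are the following.

- We prove that the state of the optimal exact model grows at one of only four rates: constant, logarithmic, linear, or $m\log m$ (Thm. 1).
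- We identify the obstruction behind each jump, decide its presence, and synthesise a model attaining the optimal rate.
- We characterise when the synthesis problem of [1] has a solution, for arbitrary axioms. The condition is decidable for universal axioms and undecidable in general (Thm. 2).

The main result is the last gap. If axioms can be run with $o(\log m)$ bits per instruction, then they can be run with a constant number of bits per in-flight instruction, whatever the number of quantified variables.

**Outline.** §II and §III define the two kinds of models, and §IV states the results. §V relates operational states to small queries. §VI–VIII establish the three gaps. §IX gives examples, §X discusses related work, and §XI concludes. The appendix contains the two longer proofs.

**Challenges.** A violation of a universal axiom involves only a few instructions. Whether a violation can still be *avoided* depends on all instructions in flight, since an ordering may be forced through a chain of other instructions. Deleting instructions can therefore separate two histories that were equivalent. For this reason, the known growth gaps for hereditary classes do not apply to operational states. We instead measure how many instructions are needed to rule out an ordering, and prove a compression theorem for this graded information.

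## II. μspec Syntax and Semantics

Fix finite sets of cores, operations and stages. A *program* assigns a word of operations to each core. The positions of these words are *instructions*, and $<_r$ is the program order within a core. An instruction $i$ has one *event* $i.\mathsf{st}$ for each stage $\mathsf{st}$.

An *axiom* is a first-order sentence about instructions. Its atoms are equality, $i<_r j$, $\mathsf{hb}(i.\mathsf{st},j.\mathsf{st}')$, and predicates determined by the cores and operations of their arguments. Equality lets us express the distinct-variable convention of [1]. A *semantics* $\mathcal A$ is a finite set of axioms. It is *universal* if every axiom has the form $\forall i_1\cdots\forall i_l\,\phi$ with $\phi$ quantifier-free. We write $k\ge2$ for a bound on the number of variables.

A *trace* is a linear ordering of all events of a program. It is *valid* if the axioms hold when $\mathsf{hb}$ is read as this ordering. Under the standing refinability assumption of [1], the valid traces are precisely the linearizations of valid happens-before graphs. A model is then sound and complete exactly when it generates the valid traces. We take this as the definition of equivalence.

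For universal semantics we use the following fact throughout.

> **(H)** A trace is valid if and only if its restriction to every set of at most $k$ instructions is valid.

## III. Operational Model of Computation

The machines of [1] read each core's instructions from a one-way tape. The move $\mathsf{right}$ reads an instruction into a history, $\mathsf{sched}$ emits an event of an instruction in the history, and $\mathsf{drop}$ permanently removes an instruction from it. We call such a machine *finite* if it has a finite, possibly nondeterministic, control and a bounded history. To go beyond finite machines, we keep these moves and measure the control state.

Take an initial segment of a valid trace. On each core, the youngest instruction with an event in the segment, if any, is the *head*. The head and all older instructions on its core have been *read*. A *prefix* $u$ consists of the segment and the read instructions.

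The *window* $W(u)$ is the set of read but unfinished instructions, ordered by core and then by $<_r$. These are the instructions in flight. The *shape* of $u$ lists the core and the outstanding stages of each window position.

We encode each event by an *action*, which gives:

- its core and stage;
- the operations of any newly read instructions;
- the position of its instruction in that core's window;
- whether it finishes that instruction.

An action is thus a block of $\mathsf{right}$ moves, one $\mathsf{sched}$, and possibly a $\mathsf{drop}$. Let $\mathsf{Fut}(u)$ be the set of *completions* of $u$, meaning the action sequences that extend it to a valid trace. Any one completion determines the shape of $u$.

**Definition 1 (Exact model).** An exact model of $\mathcal A$ is a deterministic, possibly infinite automaton over actions that accepts precisely the encodings of valid traces.

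An exact model can generate executions, and it can monitor those of a hardware design. By the Myhill–Nerode argument, the minimal exact model has the sets $\mathsf{Fut}(u)$ as its states. Its cost in bits is given by

$$S_{\rm win}(n)=\log_2\bigl|\{\mathsf{Fut}(u): |W(u)|\le n\}\bigr|,$$

$$S_{\rm prog}(n)=\log_2\bigl|\{\mathsf{Fut}(u): u\text{ has at most }n\text{ instructions}\}\bigr|.$$

Clearly $S_{\rm prog}\le S_{\rm win}$. Counting prefixes gives $S_{\rm prog}(n)=O(n\log n)$.

## IV. The Cost of Equivalence

**Theorem 1.** *Every universal semantics $\mathcal A$ falls into exactly one of the following cases.*

| Case | $S_{\rm prog}(n)$ | $S_{\rm win}(n)$ |
|---|---|---|
| 1 | $O(1)$ | $O(1)$ |
| 2 | $\Theta(\log n)$ | $\Theta(\log n)$ |
| 3 | $\Theta(n)$ | $\Theta(n)$ |
| 4 | $\Theta(n\log n)$ | $\Omega(n\log n)$ and $O(n^k)$ |

*The case is computable from $\mathcal A$. So is an exact model whose state takes $S_{\rm win}(n)+O(\log (n+2))$ bits when $n$ instructions are in flight.*

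Say that $y$ *overtakes* $x$ in a trace if $x<_r y$ and some event of $x$ follows the first event of $y$. A semantics has *bounded overtaking* if, for some $b$, no instruction of a valid trace overtakes more than $b$ others.

**Theorem 2.** *An arbitrary semantics has a sound and complete finite machine if and only if it has bounded overtaking. For universal semantics this is case 1 of Thm. 1, and the machine can be constructed. For arbitrary refinable semantics, the condition is undecidable.*

Except in the proof of Thm. 2, $\mathcal A$ is universal from now on.

## V. Queries and Reasons

For a set $Y$ of instructions, $u|Y$ is obtained from $u$ by deleting everything except $Y$ and the heads. By (H), it is again a prefix.

A *probe* $\beta$ is a sequence of distinct events of symbolic instructions. There are $k$ *old* symbols, which need not all occur, and at most $k$ *new* symbols. The new symbols have prescribed cores, operations and relative program order. There are finitely many probes.

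A *query* is a pair $(t,\beta)$ with $t\in W(u)^k$. It is *realizable* in $u$ if some completion contains $\beta$ as a subsequence. Here the old symbols denote $t_1,\dots,t_k$, and the new symbols denote suitable distinct instructions not read in $u$. Realizability depends only on $\mathsf{Fut}(u)$ and the window positions of $t$. By (H), it survives every restriction that keeps $t$.

**Definition 2 (Reasons).** A *reason* for $(t,\beta)$ is a set $Y$ containing the entries of $t$ such that the query is not realizable in $u|Y$. Let $\kappa_u(t,\beta)$ be the least size of a reason. It is $\infty$ exactly when the query is realizable in $u$. The query is *refuted* if it has a reason consisting of $t$ and at most $k$ finished instructions.

A refuted query has $\kappa\le2k$.

**Lemma 1.** *Let $u,u'$ have the same shape, with $\mathsf{Fut}(u)\not\subseteq\mathsf{Fut}(u')$. Then a completion that reads at most $k$ new instructions witnesses this. If the window is nonempty, some query is realizable in $u$ and refuted, at the same positions, in $u'$.*

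*Proof.* Take $\alpha\in\mathsf{Fut}(u)\setminus\mathsf{Fut}(u')$. Then $u'\alpha$ is an invalid trace, so it has a violating set $Z$ of at most $k$ instructions. Deleting the new instructions outside $Z$ proves the first claim.

For the second, let $t$ list $Z\cap W(u')$, padded arbitrarily, and let $\beta$ list the events of $Z$ in $\alpha$. The query is realizable in $u$. A realization in $u'$ restricted to $t$ and the finished members of $Z$ would contain a copy of the violation. ∎

A state with nonempty window is therefore determined by its shape and its refuted queries, and there are finitely many states with empty window. Hence $S_{\rm win}(n)=O(n^k)$.

**Synthesis.** Being a prefix is decidable, since by (H) it suffices to try completions that read nothing new. By Lemma 1, $\mathsf{Fut}(u)=\mathsf{Fut}(u')$ is decidable too. Enumerate the prefixes with window size $n$, and number their classes in order of first appearance. Represent a state by $n$ and this number. To take a transition, recover a representative, apply the action, and encode the result if it is a prefix. States with empty window are accepting. This is the model promised in Thm. 1.

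**Ramsey's procedure.** For a universal relational sentence $\psi$, Ramsey [7] gives a number $m_0$, primitive recursive in $\psi$, such that $\psi$ has models of every finite size if and only if it has one of size $m_0$.

We apply this to configurations indexed by the ordered set $[m]$. A configuration consists of a prefix and some completions, each reading at most $k$ new instructions. Every instruction and completion is named by one of finitely many roles and a tuple of boundedly many indices. Relations on $[m]$ record coincidences of names, cores, operations, heads, program order and event order.

By (H), validity of these traces is expressed by a universal sentence. So is any further requirement that concerns boundedly many named instructions at a time. We can thus decide whether such configurations exist for every $m$.

## VI. Finite-State Models

*Proof of Theorem 2.* When a finite machine emits the first event of $y$, every instruction overtaken by $y$ has been read and cannot yet have been dropped. So overtaking is bounded.

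Conversely, suppose that it is bounded by $b$. Then each core's window has size at most $b+1$, and only finitely many actions are needed. On words over these actions, a finite automaton can follow an instruction's window position from its reading to each of its events. Every axiom therefore translates to monadic second-order logic on words. By Büchi's theorem [8], the valid traces form an effectively regular language. A finite machine guesses actions, checks them against its tapes, and runs an automaton for this language. It accepts when that automaton accepts and all tapes are exhausted.

Overtaking is bounded exactly when window sizes are bounded. For universal semantics, bounded windows give $S_{\rm win}=O(1)$ by §V. If windows are unbounded, restriction produces $\Omega(n)$ different window sizes among prefixes with at most $n$ instructions, so

$$S_{\rm prog}(n)=\Omega(\log n).\tag{1}$$

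Ramsey's procedure, applied to one instruction overtaking $m$ others, decides between these alternatives and supplies $b$.

For undecidability, let $\psi$ be a first-order sentence about nonempty finite digraphs. Use one core, stages $\mathsf S,\mathsf T$, and operations *vertex*, *edge* and *nop*. A trace defines a digraph on its vertex instructions. There is an arc from $x$ to $y$ if some edge instruction has its $\mathsf S$ event between the two events of $x$ and its $\mathsf T$ event between the two events of $y$. Every finite digraph arises in this way.

Let the axioms say that this digraph is nonempty and satisfies $\psi$, and that $\mathsf{hb}$ totally orders the events. The last axiom makes the semantics refinable. If $\psi$ has no finite model, there are no valid traces. Otherwise, appending nops executed in reverse order gives unbounded overtaking. Finite satisfiability of $\psi$ is undecidable [9]. ∎

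## VII. Between Logarithmic and Linear State

**Definition 3 (Switches).** A *switch* in $u$ is a pair of tuples $t,t'\in W(u)^k$ with the same order type such that either

- some $t_p$ and $t'_p$ differ in their core or outstanding stages, or
- for some probe $\beta$, the query $(t,\beta)$ is realizable and $(t',\beta)$ is refuted.

Its *intervals* are the closed window intervals between $t_p$ and $t'_p$, for those $p$ with $t_p\ne t'_p$. Switches are *independent* if no interval of one contains a head or an entry of another.

**Lemma 2.** *If for every $m$ some prefix has $m$ independent switches, then $S_{\rm prog}(n)=\Omega(n)$. Otherwise $S_{\rm win}(n)=O(\log n)$. It is decidable which alternative holds.*

*Proof.* Given $m$ independent switches, choose one tuple from each. Restrict $u$ to the chosen tuples and the at most $km$ finished instructions used in the refutations. Each of these $2^m$ prefixes has $O(m)$ instructions. By independence, the tuple chosen from a given switch occupies the same window positions in all of them. Two different choices thus differ in shape or in the realizability of a query, so they are different states.

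Now suppose that the number of independent switches is bounded. The *span* of a switch is the nonempty set of gaps between consecutive window positions that lie inside its intervals.

Consider switches with pairwise disjoint spans. An instruction is adjacent to at most two gaps, so it lies in the intervals of at most two of them. Discard the boundedly many switches whose intervals contain a head. The entries of each remaining switch meet the intervals of at most $4k$ others. By Turán's theorem, a fraction $1/(8k+1)$ of them are independent. Hence the number of pairwise disjoint spans is at most a constant $M$.

A finite family of unions of $k$ intervals with at most $M$ pairwise disjoint members can be pierced by $2k^2M$ points [10]. We can therefore cut the window into boundedly many blocks so that no switch has $t_p$ and $t'_p$ in the same block for all $p$. In particular, the shape is constant on each block.

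Record the window size, the cuts, and the shape of each block. For each probe, each order type and each $k$-tuple of blocks, record whether some corresponding query is realizable. This takes $O(\log n)$ bits.

Suppose two inequivalent prefixes have the same record. By Lemma 1, some $(t',\beta)$ is realizable in one and refuted in the other. The second prefix then has a realizable $(t,\beta)$ with the same order type in the same blocks. So $(t,t')$ is a switch that the cuts exclude, a contradiction.

Decidability follows from Ramsey's procedure, with one index per switch. ∎

## VIII. Between Linear and $n\log n$ State

The last obstruction is the need to remember which of $m$ instructions is paired with which of $m$ others.

An array $(x_{ij})$ over the *cells* $[m]^2$, with values in a linear order, is *row-strict* if $i<i'$ always implies $x_{ij}<x_{i'j'}$, or always implies $x_{ij}>x_{i'j'}$. *Column-strict* is defined symmetrically. A *grid* of order $m$ is an array of $k$-tuples $t[e]$, $e\in[m]^2$, in which each coordinate is constant, row-strict or column-strict.

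Let $t[e,e']$ take its column-strict coordinates from $t[e']$ and its other coordinates from $t[e]$. There are five *zones* of pairs $(e,e')$. One is the *diagonal* $e=e'$. The other four are the *quadrants*: $e$ and $e'$ share no row or column, and both comparisons are prescribed. We write $e\ll e'$ when both indices increase.

**Definition 4 (Crossbars).** An *$r$-crossbar of order $m$* consists of a prefix $u$, a probe $\beta$ and a grid of order $m$ in $W(u)$, such that $\kappa_u(t[e,e'],\beta)$ is at most $r$ throughout one zone and infinite throughout another. We call these zones *dead* and *live*. The semantics *has $r$-crossbars* if it has one of every order.

**Lemma 3.** *If $\mathcal A$ has $r$-crossbars for some $r$, then $S_{\rm prog}(n)=\Omega(n\log n)$.*

The proof is in Appendix B. The converse needs a statement about arbitrary graded functions. Let $V_1,\dots,V_k$ be finite linear orders of total size $n$, and let

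$$f:V_1\times\dots\times V_k\to\mathbb N\cup\{\infty\}.$$

Call $f$ *smooth at level $r$ with order $L$* if no grid of order $L$ has $f(t[e,e'])\le r$ throughout one zone and $f(t[e,e'])\ge r+2$ throughout another. It has *modulus* $L(\cdot)$ if it is smooth at every level $r$ with order $L(r)$.

A *separator* for $f$ is a set containing every tuple of value $0$ and no tuple of value $\infty$. When we describe a separator, the decoder knows the orders $V_p$ and the smoothness parameters, but not $f$.

**Lemma 4 (Compression).** *Fix $k\ge1$.*

*(a) For every primitive recursive $L(w,r)$ there is a primitive recursive $C(w)$ such that every $f$ with modulus $L(w,\cdot)$ has a separator describable in $C(w)\,n$ bits.*

*(b) There is a computable $R(k)$ such that, for each $L$, every $f$ that is smooth at levels $0,\dots,R(k)$ with order $L$ has a separator describable in $O(n\log\log n)$ bits.*

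Appendices C–F prove this lemma. Part (a) gives the gap, and part (b) makes it decidable.

*Proof of Theorem 1.* Apply Ramsey's procedure to crossbars, naming the grid entries, the heads, a reason for each dead query, and a completion for each live query. We obtain a nondecreasing primitive recursive $m(r)\ge2$ such that $\mathcal A$ has $r$-crossbars if and only if it has one of order $m(r)$. For each $r$ this is decidable. Put

$$r_0=2k,\qquad r_{i+1}=(r_i+k)\,m(r_i)^4,\qquad f_{u,\beta}(t)=\min\{i:\kappa_u(t,\beta)\le r_i\},$$

where $\min\emptyset=\infty$.

Suppose that $\mathcal A$ does not have $r_i$-crossbars. Then every $f_{u,\beta}$ is smooth at level $i$ with order $m(r_i)$. Indeed, given an offending grid, restrict $u$ to its entries and to one smallest reason for each query in its low zone. Apart from the heads, this keeps at most $r_{i+1}$ instructions. All queries in the high zone become realizable, which gives an $r_i$-crossbar of order $m(r_i)$.

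A separator for $f_{u,\beta}$ contains all refuted queries with probe $\beta$ and no realizable one. By Lemma 1, the shape together with one separator per probe determines $\mathsf{Fut}(u)$.

Now test whether $\mathcal A$ has $r_{R(k)}$-crossbars. If it does, Lemma 3 gives case 4.

If it does not, then it has no $r_i$-crossbars for any $i\le R(k)$, and Lemma 4(b) gives $S_{\rm win}(n)=O(n\log\log n)$. By Lemma 3, it then has no $r$-crossbars for any $r$. So every $f_{u,\beta}$ has the primitive recursive modulus $i\mapsto m(r_i)$, and Lemma 4(a) gives $S_{\rm win}(n)=O(n)$. Lemma 2 and §VI, including (1), now decide among cases 1–3 and give their bounds. The model was constructed in §V. ∎

## IX. Case Studies

All four cases occur with one core and two stages, where each instruction performs $\mathsf S$ before $\mathsf T$. A stage $\mathsf{st}$ is *in order* if $i<_r j$ implies $\mathsf{hb}(i.\mathsf{st},j.\mathsf{st})$.

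1. **Bounded pipeline.** Both stages are in order, and $i<_r j<_r l$ implies $\mathsf{hb}(i.\mathsf T,l.\mathsf S)$. The window has at most two entries.
2. **Unbounded buffer.** Both stages are in order. The state is the window size.
3. **Reorder buffer.** Only $\mathsf T$ is in order. The state records which entries have performed $\mathsf S$, giving $2^{n-1}$ states with window size $n\ge1$.
4. **Reordering followed by a queue.** The $\mathsf S$ events occur in any order, and the $\mathsf T$ events repeat that order. This is the impossibility example of [1]. The state consists of the shape and the $\mathsf S$-order of the started entries, and takes $\Theta(n\log n)$ bits.

By Thm. 1, every universal semantics has the same asymptotic cost $S_{\rm prog}$ as one of these.

## X. Related Work

The closest work is [1], from which we take the problem and the machine interface. Translations of logic into automata go back to Büchi [8]. Bollig, Fortin and Gastin [11] translate first-order properties into nondeterministic machines with unbounded FIFO channels. Recent uniform results for weak memory [12], [13] exploit executions of bounded width. These works do not classify the memory needed for exact conversion.

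Case 1 parallels the regularity criterion for the insertion encoding of permutations [14]. A constant/logarithmic/linear trichotomy is known in a different setting, that of regular languages over sliding windows [15].

The last two gaps have counterparts that count the *members* of a hereditary class, whereas we count Myhill–Nerode classes. The polynomial-to-exponential jump is known for ordered graphs and ordered structures [16], [17]. The exponential-to-factorial jump is due to Marcus and Tardos for permutations [18], and to Bonnet et al. for ordered binary structures [19]. Crossbars are modelled on the obstructions of [19], and our merging of intervals follows [19] and Guillemot and Marx [20].

Choosing separators is a disambiguation problem in the sense of [21]. The shortcuts between scales in Appendix F use the inverse-Ackermann technique from range searching [22].

## XI. Conclusion

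Every universal μspec semantics has an exact operational model whose optimal cost can be read off its axioms, and only four costs are possible. The lower bounds in cases 2–4 concern deterministic models, although Thm. 2 shows that nondeterminism does not enlarge the finite-state case. The constants in Lemma 4 come from repeated use of Ramsey's theorem and are not practical. Efficient synthesis, the nondeterministic classification, and an extension to Cat [4] remain open.

## References

[1] A. Godbole, Y. A. Manerkar, S. A. Seshia. Automated conversion of axiomatic to operational models: theory and practice. FMCAD 2022. arXiv:2208.06733.

[2] D. Lustig, G. Sethi, M. Martonosi, A. Bhattacharjee. COATCheck: verifying memory ordering at the hardware-OS interface. ASPLOS 2016.

[3] S. Owens, S. Sarkar, P. Sewell. A better x86 memory model: x86-TSO. TPHOLs 2009.

[4] J. Alglave, L. Maranget, M. Tautschnig. Herding cats. ACM TOPLAS 36(2), 2014.

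[5] O. Lahav, N. Giannarakis, V. Vafeiadis. Taming release-acquire consistency. POPL 2016.

[6] C. Pulte et al. Simplifying ARM concurrency. POPL 2018.

[7] F. P. Ramsey. On a problem of formal logic. Proc. London Math. Soc. 30, 1930.

[8] J. R. Büchi. Weak second-order arithmetic and finite automata. Z. Math. Logik Grundlagen Math. 6, 1960.

[9] B. A. Trakhtenbrot. The impossibility of an algorithm for the decision problem on finite classes. Dokl. Akad. Nauk SSSR 70, 1950.

[10] N. Alon. Piercing $d$-intervals. Discrete Comput. Geom. 19, 1998.

[11] B. Bollig, M. Fortin, P. Gastin. Communicating finite-state machines, first-order logic, and star-free propositional dynamic logic. JCSS 115, 2021.

[12] G. K. Conrado, A. Pavlogiannis. An MSO framework for weak-memory verification and robustness. arXiv:2606.20134.

[13] G. K. Conrado, S. Spengler, M. F. Atig, A. Pavlogiannis. A unifying metatheorem on weak-memory robustness. arXiv:2611.22663.

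[14] M. H. Albert, S. Linton, N. Ruškuc. The insertion encoding of permutations. Electron. J. Combin. 12, 2005.

[15] M. Ganardi, D. Hucke, M. Lohrey, K. Mamouras, T. Starikovskaya. Regular languages in the sliding window model. arXiv:2402.13385.

[16] J. Balogh, B. Bollobás, R. Morris. Hereditary properties of ordered graphs. In *Topics in Discrete Mathematics*, 2006.

[17] D. Oudrar, M. Pouzet. Décomposition monomorphe des structures relationnelles et profil de classes héréditaires. arXiv:1409.1432.

[18] A. Marcus, G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. JCTA 107, 2004.

[19] É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. arXiv:2102.03117.

[20] S. Guillemot, D. Marx. Finding small patterns in permutations in linear time. SODA 2014.

[21] N. Alon, S. Hanneke, R. Holzman, S. Moran. A theory of PAC learnability of partial concept classes. FOCS 2021.

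[22] A. C. Yao. Space-time tradeoff for answering range queries. STOC 1982.

[23] R. L. Graham, B. L. Rothschild, J. H. Spencer. *Ramsey Theory*. 2nd ed., 1990.

[24] J. Geneson. Extremal functions of forbidden double permutation matrices. JCTA 116, 2009.

[25] J. Geneson, P. Tian. Extremal functions of forbidden multidimensional matrices. arXiv:1506.03874.

[26] R. Péter. *Recursive Functions*. 1967.

[27] H. Schwichtenberg, S. S. Wainer. *Proofs and Computations*. 2012.

## Appendix: Supplementary Material

### A. Tools

We use the following results. Their constants are primitive recursive in their parameters.

**Product Ramsey theorem [23].** Colour, with boundedly many colours, the pairs consisting of a bounded set of rows and a bounded set of columns of a large enough square. Then on some subsquare of any prescribed order, the colour depends only on the sizes of the two sets.

**Marcus–Tardos [18].** For a fixed permutation matrix, the number of $n\times n$ zero-one matrices avoiding it is $2^{O(n)}$.

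Call a relation between two linear orders *$\gamma$-grid-free* if it contains no $\gamma\times\gamma$ array of pairs whose first components are row-strict and whose second components are column-strict. Such a relation avoids a fixed permutation matrix. On $n$ elements it can therefore be described in $O(n)$ bits.

**Geneson [24], with explicit constants in [25].** Form a pattern by repeating each column of a permutation matrix a fixed number of times. There is a $K$ such that every square zero-one matrix with at least $K$ ones in each row contains this pattern.

In particular, for all $\ell,K'$ and large enough $K$, such a matrix contains the following. For each $e\in[\ell]^2$ there is a row with $K'$ marked ones. These rows form a row-strict array, and for each $s\le K'$ the columns of the $s$-th marked ones form a column-strict array.

**Canonical arrays.** Every large enough array in a linear order is constant, row-strict or column-strict on a large subsquare.

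To see this, use the product Ramsey theorem to make the comparison of two cells sharing no row or column depend only on their quadrant. If some quadrant gives equality, comparison with a corner yields a constant subsquare. Otherwise all these comparisons are decided by the rows, or all by the columns. Keep every second row and column. Transitivity through an intermediate cell then supplies the remaining comparisons.

**Boxes.** A *box* is a pair $c=(e,e')$ with $e\ll e'$, and we write $t[c]=t[e,e']$. Two boxes are *apart* if their row ranges are disjoint and their column ranges are disjoint. A *tilted family* of order $m$ consists of pairwise apart boxes $c_{ij}$, $i,j\in[m]$, with row ranges in the lexicographic order of $(i,j)$ and column ranges in that of $(j,i)$. If $t$ is a grid, so is $(t[c_{ij}])$.

Reversing the order of rows or of columns preserves grids and permutes the quadrants.

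### B. Proof of Lemma 3

Call a crossbar *$g$-local* if its two zones are the diagonal and $\ll$, in either role, and there are sets $Y_e$ with these properties:

- $Y_e$ contains the entries of $t[e]$ and has size at most $g$;
- $Y_e\cup Y_{e'}$ is a reason for every dead query $(t[e,e'],\beta)$.

**Counting states.** Suppose there are $g$-local crossbars of every order $m$. For a permutation $\pi$ of $[m]$, put $u_\pi=u|\bigcup_iY_{(i,\pi(i))}$. It has $O(m)$ instructions. Let $t^\pi_{ij}=t[e,e']$, where $e$ is the cell of $\pi$ in row $i$ and $e'$ is its cell in column $j$.

The window position of each coordinate of $t^\pi_{ij}$ is constant, strictly monotone in $i$ alone, or strictly monotone in $j$ alone. There are $2^{O(m)}$ possibilities for these position functions. So at least $m!/2^{O(m)}$ permutations share them.

Take two such permutations $\pi\neq\pi'$, and let $i$ be the first row where they differ. We may assume $j=\pi(i)>\pi'(i)$. Then $\pi'^{-1}(j)>i$. Hence $t^\pi_{ij}$ comes from the diagonal and $t^{\pi'}_{ij}$ comes from the quadrant $\ll$. The query at these positions is realizable in exactly one of $u_\pi$ and $u_{\pi'}$. This gives $S_{\rm prog}(n)=\Omega(n\log n)$.

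**Making crossbars local.** Suppose that $\mathcal A$ has $r$-crossbars. We may assume that the probe and the two zones are the same for all orders.

*The dead zone is the diagonal.* Reverse indices so that the live zone is $\ll$. Take $Y_e$ to be a smallest reason for $t[e]$.

*Both zones are quadrants.* Arrange that the dead one is $\ll$. On cells with even indices, put $t'[e]=t[e,e+(1,1)]$. This grid has a dead diagonal and a live quadrant, so the previous case applies.

*The dead zone is $\ll$ and the diagonal is live.* By the first case, we may assume that for some $m_1$ no $r$-crossbar of order $m_1$ has a dead diagonal. Put $P=m_1^2$.

For each box $c$, fix an enumerated reason $Y(c)$ for $t[c]$ of size at most $r$, with the entries of $t[c]$ marked. By the product Ramsey theorem, we may assume that the isomorphism type of $u$ restricted to the reasons of any $P$ boxes depends only on the order pattern of their indices.

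Restrict $u$ to the reasons of a tilted family of order $m_1$. The associated grid has a dead diagonal, so its quadrant $\ll$ is not entirely realizable. There are therefore boxes $c,c'$, with $c$ before $c'$ on both axes, for which the following query is not realizable in this restriction: take the column-strict coordinates from $t[c']$ and the rest from $t[c]$. The same holds for any $P$ boxes in the same order pattern.

We now use rational indices. Any finite set of them embeds, preserving order, in a large enough square. Fix a small $\delta>0$. For each $e\in[m]^2$, take the boxes

$$c_e=(e,e+(\delta,\delta)),\qquad c'_e=(e-(\delta,\delta),e),$$

together with copies of the other $P-2$ boxes of the pattern. Place these copies separately on each axis. Ranges that precede $c'$ in the pattern go within distance $1/3$ of $e$, and ranges that follow $c'$ go beyond $m+1$. In both cases keep the pattern's order, with $c_e$ in the role of $c$.

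If $e\ll e'$, then $c_e$, $c'_{e'}$ and the copies belonging to $e$ have the required pattern, and the resulting query is $t[e,e']$. Let $Y_e$ be the union of the reasons of the $P$ boxes belonging to $e$. This gives a $Pr$-local crossbar of order $m$. ∎

### C. Most intervals have few types

In Appendices C and D, let $k\ge2$, let $f$ be smooth at all levels below $R$ with order $L$, and put $\bar f=\min(f,R)$. All constants are primitive recursive in $k,R,L$.

To *homogenize* boundedly many arrays is to pass to a large subsquare with two properties. Each array is constant, row-strict or column-strict. For each grid formed from these arrays, $\bar f$ is constant on every zone. Smoothness then gives the *exchange inequality*

$$|\bar f(t[e,e'])-\bar f(t[e])|\le1\quad\text{if $e,e'$ share no row or column.}\tag{2}$$

Let $V$ be the disjoint union of the $V_p$. A *partition* always divides each $V_p$ into intervals, called *parts*. For $x\in V_p$ we write $\bar f(x,z)$, where $z$ is the tuple of the other coordinates.

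Given $D$, a *test* with margin $\mu$ for a part $I$ consists of $x_1,\dots,x_D\in I$ and tuples $z_{ab}$, for $a<b$, with

$$|\bar f(x_a,z_{ab})-\bar f(x_b,z_{ab})|\ge\mu.$$

Its *outer entries* are the $\omega=(k-1)\binom D2$ entries of the tuples $z_{ab}$. Call $I$ *$d$-good* if there are at most $d$ parts whose union contains an outer entry of every test for $I$ with margin $4k$.

**Lemma 5.** *There are constants $D,d$ such that, in every partition with $N$ parts, at most $N/8$ parts are not $d$-good.*

*Proof.* **Step 1: few parts can share their outer entries.** We choose $D$ and $K_0$ so that no $K_0$ parts of one $V_p$ have tests with margin $3$ and identical tuples $z_{ab}$.

Suppose such tests exist, and let $\ell$ be large enough for the homogenization below. If $K_0$ is large in terms of $D$, then $\ell$ of the tests have the same table $\bar f(x_c,z_{ab})$. If $D$ is large, Ramsey's theorem gives $2\ell$ indices, which we rename $1,\dots,2\ell$, on which this table depends only on the order type of $(a,b,c)$. Let $v,v',v''$ be its values for $c=a$, $c=b$ and $c>b$.

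In cell $(i,j)$, place $x_{2j-1}$ and $x_{2j}$ from the $i$-th part, together with $z_{2j-1,2j}$. The two $x$-arrays are row-strict, and the entries of $z$ do not depend on $i$. Homogenize, and apply (2) with $e'$ in an earlier column. We get $|v-v''|\le1$ and $|v'-v''|\le1$. This contradicts $|v-v'|\ge3$.

**Step 2: concentrating the tests.** Let $K$ be a constant, independent of $d$, to be fixed in Step 3. Suppose that more than $N/8$ parts are not $d$-good. Then $N>d$, and more than $N/(8k)$ of these parts lie in one $V_p$. Divide these, in order, into *groups* of $K$ members. For $d\ge16kK$ there are at least $N/(16kK)$ groups.

A *system* for a group is one test with margin $4k$ for each member. For each group, greedily choose $\lfloor d/(K\omega)\rfloor$ systems so that no part contains outer entries of two different tests.

Put each part into a set $X$ independently with probability $1/(64kK\omega)$. If $d$ is large, then with probability at least $1/2$ a given group has a system with all its outer entries in parts of $X$. The expected number of such groups is at least $N/(32kK)$, which exceeds $\omega\,\mathbb E|X|$. Fix $X$ for which there are more than $\omega|X|$ such groups, and keep one such system for each.

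**Step 3: making the outer entries equal.** In a group, an outer position is *shared* if all tests have the same element there. It is *spread* if their elements there lie in distinct parts of $X$. Initially every position is spread.

We process the $\omega$ positions in turn, keeping each position shared or spread. Processing a position $q$ of $z_{ab}$ will:

- make $q$ shared in all surviving groups, and keep shared positions shared;
- discard fewer than $|X|$ groups;
- change only $z_{ab}$, reducing its margin by at most $4$;
- leave any prescribed number of members in each group, provided there were enough before.

Suppose that $q$ is still spread in $|X|$ groups. Form the square matrix with these groups as rows and the parts of $X$ as columns, both in order. Put a one wherever a member's entry $q$ lies.

By Geneson's theorem, we get a large row-strict array of groups $G_e$, each with many marked members $s$. Write $x_a^s(e),x_b^s(e),z^s(e)$ for their data for the pair $ab$. For each $s$, entry $q$ of $z^s$ is column-strict. Homogenize all these arrays. By pigeonhole, keep many values of $s$ for which the set $Q$ of column-strict positions of $z^s$ is the same. We have $q\in Q$.

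Fix a cell $e^*$, and cells $e_1,e_2,\dots$ in increasing rows that share no row or column with $e^*$. Form a second array whose cell $(i,s)$ holds

$$x_a^s(e_i),\qquad x_b^s(e_i),\qquad z^s(e_i)\text{ with its positions in }Q\text{ taken from }z^s(e^*).$$

By (2), the margins have dropped by at most $2$.

Homogenize this second array. Its $x$-arrays are row-strict. Its positions in $Q$ depend only on $s$, so they are constant or column-strict. Fix a row $i$ and a cell $e^{**}$ in another row. In every cell of row $i$ outside the column of $e^{**}$, replace the column-strict positions by those of $e^{**}$. By (2), the margins drop by at most $2$ more.

We now have tests for many members of $G_{e_i}$. All positions in $Q$, and all positions just replaced, are shared. The other positions are unchanged. So $q$ has become shared in one more group. Repeat until fewer than $|X|$ groups have $q$ spread, and discard those.

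Choose $K$ by working backwards through the $\omega$ positions, so that $K_0$ members remain at the end. Some group survives. Each $z_{ab}$ has $k-1$ positions, so its final margin is at least $4k-4(k-1)=4$. This contradicts Step 1. ∎

### D. A hierarchy of representatives

**Lemma 6.** *There are constants $\Delta,\gamma$, partitions $\mathcal P_0,\mathcal P_1,\dots$ with $N_0,N_1,\dots$ parts, digraphs $E_j$ on $\mathcal P_j$, and maps $\rho_j:V\to V$ with the following properties.*

1. *$\mathcal P_0$ consists of singletons. Each part of $\mathcal P_{j+1}$ is a union of at most two parts of $\mathcal P_j$, and $N_{j+1}\le\frac34N_j$. The last partition has fewer than $4k$ parts.*
2. *$E_0$ is empty. Each $E_j$ joins only parts of different orders $V_p,V_q$, has out-degree at most $2d$, and is $\gamma$-grid-free between any two orders.*
3. *$\rho_j$ maps each part of $\mathcal P_j$ into itself and takes at most $\Delta$ values on it.*
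4. *Call a tuple* $j$-free *if $E_j$ has no arc between the parts of its entries. If $t$ is $j$-free and $i\le j$, then replacing one entry $x$ of $t$ by $\rho_i(x)$ changes $\bar f$ by at most $12k$.*

*Proof.* **Partitions.** We keep every part $2d$-good. Singletons have no tests, so they qualify.

If $N_j\ge4k$, tentatively pair consecutive parts in each order. This gives at least $3N_j/8$ pairs. By Lemma 5, at least $N_j/4$ of them are $d$-good in the paired partition. Merge exactly the good pairs. The merged parts are $2d$-good in the resulting partition, and the other parts remain so.

**Digraphs.** Fix $I\in\mathcal P_j$ and a set $H$ of at most $2d$ parts witnessing its goodness, with $H=\emptyset$ when $j=0$. Take a maximal set of elements of $I$ any two of which differ by at least $4k$ on some tuple avoiding $H$. It has fewer than $D$ elements. Each $x\in I$ has a centre $\sigma_j(x)$ in this set such that

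$$\operatorname{diff}(x,z):=|\bar f(x,z)-\bar f(\sigma_j(x),z)|<4k\quad\text{for all $z$ avoiding }H.$$

Call $T\subseteq H$ *heavy* if there are $x\in I$ and a tuple $z$, meeting no part of $H\setminus T$, with $\operatorname{diff}(x,z)\ge4k+2|T|$. The empty set is not heavy. Let the out-neighbourhood $E_j(I)$ be the union of the inclusion-minimal heavy sets.

If $z$ avoids $E_j(I)$, then the at most $k-1$ parts of $H$ that it meets contain no heavy set. Hence

$$\operatorname{diff}(x,z)<6k\quad\text{for all $z$ avoiding }E_j(I).\tag{3}$$

Suppose that $E_j$ contains a large array of arcs $(I_e,I'_e)$, with $I_e$ row-strict and $I'_e$ column-strict. Choose minimal heavy sets $T_e\ni I'_e$, with witnesses $x_e,z_e$. By minimality, $z_e$ meets $I'_e$. Homogenize $x_e$, $\sigma_j(x_e)$, the entries of $z_e$, and their parts. The part of a column-strict entry is constant or column-strict.

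Fix $e$. Choose $e'$, sharing no row or column with $e$, so that none of the column-strict parts at $e'$ belongs to the set $H$ of $I_e$. This excludes at most $2dk$ further columns. Replace the column-strict entries of $z_e$ by those of $z_{e'}$. The new tuple meets $H$ only within $T_e\setminus\{I'_e\}$. By (2), its difference has dropped by at most $2$. So $T_e\setminus\{I'_e\}$ is heavy, a contradiction. This proves property 2.

**Representatives.** Fix $I\in\mathcal P_i$, and let $I_j\in\mathcal P_j$ contain it, for $j\ge i$. Go through $j=i,i+1,\dots$. *Select* $j$ if some tuple $z_j$ avoids $E_j(I_j)$ but meets $E_{j'}(I_{j'})$ for every previously selected $j'$. Any tuple that avoids some $E_j(I_j)$ then avoids a selected one.

Only boundedly many indices are selected. To see this, number the parts in each $E_j(I_j)$. Colour a selected pair $a<b$ by some $(q,l)$ such that entry $q$ of $z_b$ lies in the $l$-th part of $E_a(I_a)$. There are at most $2dk$ colours.

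Suppose that $a<b<c$ is a monochromatic triangle. The $l$-th parts for $a$ and for $b$ both contain entry $q$ of $z_c$. The partitions are nested, so the first part lies inside the second. Then $z_b$ meets $E_b(I_b)$, which is false. Ramsey's theorem now bounds the number of selected indices.

Classify the elements $x\in I$ by their centres $\sigma_j(x)$ at all selected $j$. Let $\rho_i$ send each class to one of its members. Property 3 is immediate, and property 4 follows by applying (3) twice. ∎

### E. Two operations that preserve smoothness

Let $\varphi:V\to V$ map each part of a partition into itself, taking at most $\Delta$ values on each part. On tuples over its image, define

$$f^\varphi(t)=\max\{f(\tilde t):\varphi(\tilde t)=t\}.$$

We call such a $\tilde t$ a *lift* of $t$.

**Lemma 7.** *Let $f$ be smooth at levels $r$ and $r+1$ with order $L$. For some $L'$ primitive recursive in $k,L,\Delta,r$, no grid of order $L'$ has $f^\varphi\le r$ on one zone and $f^\varphi\ge r+3$ on another.*

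*Proof.* Suppose that $t$ is such a grid. Keep every $\Delta$-th row and column. A strict coordinate now lies in different parts in different rows, or columns, so all its lifts are strict in the same way. A constant coordinate may lift to any kind of array, but $\varphi$ maps all its lifts to the same element.

First suppose that the high zone is the diagonal. Lift each $t[e]$ to a tuple $\tilde t[e]$ with $f\ge r+3$, and pass to a subsquare on which $\tilde t$ is a grid. Then $\varphi(\tilde t[e,e'])=t[e,e']$, so $f\le r$ on the low zone of $\tilde t$. This contradicts smoothness.

Otherwise we may assume that the high zone is $\ll$. For each box $c$, lift $t[c]$ to a tuple $\tilde t(c)$ with $f\ge r+3$. By the product Ramsey theorem, we may assume that for boxes $c,c'$ that are apart, the following depend only on their relative position:

- the comparisons between corresponding coordinates of $\tilde t(c)$ and $\tilde t(c')$;
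- the value of $\min(f,r+3)$ on each tuple mixing their coordinates.

As in Appendix A, on pairwise apart boxes each coordinate is then constant, ordered by rows, or ordered by columns. Let $\tilde t(c,c')$ take the column-ordered coordinates from $\tilde t(c')$ and the rest from $\tilde t(c)$. On a tilted family, $\tilde t$ is a grid with $f\ge r+3$ on the diagonal. Smoothness at level $r+1$ gives

$$f(\tilde t(c,c'))\ge r+2\quad\text{whenever $c,c'$ are apart.}$$

Take a tilted family whose boxes have interior cells $e_{ij}$. Each contains a lower box $c^-_{ij}$ ending at $e_{ij}$ and an upper box $c^+_{ij}$ starting there. Put $t^*[ij]=\tilde t(c^+_{ij},c^-_{ij})$. This is a grid with $f\ge r+2$ on all four quadrants. Moreover,

$$\varphi(t^*[ij,i'j'])=t[e_{ij},e_{i'j'}],$$

so $f\le r$ on one of its zones. That zone must be the diagonal, contradicting smoothness at level $r$. ∎

**Lemma 8.** *Let $\Pi\subseteq V_p\times V_q$ be $\gamma$-grid-free, and order it lexicographically. Restrict $f$ to tuples with $(t_p,t_q)\in\Pi$, and regard this pair as one coordinate. If $f$ is smooth at level $r$ with order $L$, then so is the resulting $(k-1)$-ary function, with an order primitive recursive in $L,\gamma$.*

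*Proof.* Given a large offending grid, make both components $y,z$ of its pair coordinate canonical. If the pair is constant, so are both components.

If the pair is row-strict, then $y$ is constant or row-strict. In the first case $z$ is row-strict. In the second, grid-freeness prevents $z$ from being column-strict. The case of a column-strict pair is symmetric. Splitting the pair therefore gives a grid for $f$ with the same tuples $t[e,e']$, a contradiction. ∎

### F. Proof of Lemma 4

We use induction on $k$. For $k=1$, write down the separator. Let $k\ge2$, and take all moduli to be nondecreasing.

Storing every $\rho_j$ would cost $O(n)$ bits per scale. Composing all consecutive maps would be cheap, but would accumulate unbounded error. We use boundedly many shortcuts, and periodically restart using Lemma 7.

**Shortcuts.** Let $F_0(i)=i+1$ and $F_{l+1}(i)=F_l^{(i+1)}(i)$, where the superscript denotes iteration. Let

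$$M_l=\{0,F_l(0),F_l^{(2)}(0),\dots\}.$$

Then $\mathbb N=M_0\supseteq M_1\supseteq\cdots$.

Fix $h\ge1$ and put $\eta=24k^2(h+1)$. Apply Lemma 6 with $R=\eta+1$. For a scale $j$, let $j_l$ be the largest element of $M_l$ that is at most $j$, and define

$$\varphi_j=\rho_{j_0}\circ\rho_{j_1}\circ\dots\circ\rho_{j_h}.$$

This map sends each part of $\mathcal P_j$ into itself and takes at most $\Delta$ values there.

Let $J$ be a scale of the hierarchy. The partitions and digraphs up to $J$ take $O(\sum_jN_j)=O(n)$ bits. So do the numbers of representatives in each part. We name a representative by its part and its rank in that part. To specify all $\varphi_j$ with $j\le J$, it suffices to tabulate:

- $\rho_i$ on $V$, for $i\in M_h\cap[0,J]$, at $O(n)$ bits each;
- $\rho_{i'}$ on $\rho_i(V)$, at $O(N_i)$ bits each, for $l<h$, $i\in M_{l+1}$, and $i'=F_l^{(a)}(i)\le J$ with $0\le a\le i$.

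Since $\sum_i(i+1)N_i=O(n)$, the total is

$$O\bigl(n\,(h+|M_h\cap[0,J]|)\bigr)\text{ bits.}\tag{4}$$

**One round.** Define

$$f_j=\bigl\lceil\max(f^{\varphi_j}-\eta,\,0)/2\bigr\rceil.$$

By Lemma 7, $f_j$ is smooth at level $r$ if $f$ is smooth at levels $\eta+2r$ and $\eta+2r+1$.

Let $t$ be $j$-free. Every tuple with the same parts in $\mathcal P_j$ is also $j$-free. By Lemma 6(4), applying $\varphi_j$ to such a tuple changes $\bar f$ by at most $12k^2(h+1)=\eta/2$. So if $f(t)=0$, every lift of $\varphi_j(t)$ has $\bar f\le\eta<R$, and hence $f\le\eta$. It follows that

$$f(t)=0\ \Rightarrow\ f_j(\varphi_j(t))=0,\qquad f(t)=\infty\ \Rightarrow\ f_j(\varphi_j(t))=\infty.\tag{5}$$

For $j<J$ and $p\ne q$, let $\Pi_{jpq}$ consist of the pairs in $\varphi_j(V_p)\times\varphi_j(V_q)$ whose parts in $\mathcal P_{j+1}$ form an arc of $E_{j+1}$. Each of those parts holds at most $2\Delta$ elements of $\varphi_j(V)$. So $\Pi_{jpq}$ has size $O(N_j)$ and is $O(\Delta\gamma)$-grid-free. Lemma 8, applied to $f_j$, gives a $(k-1)$-ary function $f_{jpq}$ on orders of total size $O(N_j)$.

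Separators for $f_J$ and for all $f_{jpq}$ now determine a separator for $f$, as follows. If $t$ is $J$-free, look up $\varphi_J(t)$ in the separator for $f_J$. Otherwise take the least $j$ for which $t$ is not $(j+1)$-free, and the first pair $p,q$ witnessing this. Look up $\varphi_j(t)$ in the separator for $f_{jpq}$. Since $E_0$ is empty, $t$ is $j$-free, and (5) gives correctness in both cases.

**Part (b).** Take $h=1$ and let $J=O(\log n)$ be the last scale. Then $f_J$ has a domain of bounded size. Since $F_1(i)=2i+1$, the cost (4) is $O(n\log\log n)$. Put $R(1)=0$ and $R(k)=48k^2+2R(k-1)+1$. Only levels up to $R(k)$ have been used, and each $f_{jpq}$ is smooth at levels up to $R(k-1)$. By induction, their separators cost $\sum_jO(N_j\log\log n)=O(n\log\log n)$ bits.

**Part (a).** We iterate the round. Round $s=0,1,\dots$ starts with a function on orders of total size $n_s$, runs to a scale $J_s$, and passes $f_{J_s}$ to the next round. If the hierarchy ends before $J_s$, we stop at its last scale and write out the remaining separator, whose domain has bounded size.

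By Lemmas 6 and 7, the functions in successive rounds have moduli

$$L_0(r)=L(w,r),\qquad L_{s+1}(r)=\Psi\bigl(h,r,L_s(\eta+2r+1)\bigr),$$

for a fixed monotone primitive recursive $\Psi$. These moduli do not depend on the scales $J_s$. Primitive recursive functions are closed under recursion with parameter substitution [26], so $L_s(r)$ is primitive recursive in $(s,w,h,r)$. The same holds for the moduli of the $(k-1)$-ary functions.

Apply the induction hypothesis to the latter, with $(s,w,h)$ coded as a single parameter. Together with (4), this gives a primitive recursive $C_s=C(s,w,h)\ge1$ such that round $s$ costs at most

$$C_s\,n_s\,|M_h\cap[0,J_s]|\text{ bits},\qquad\text{and}\qquad n_{s+1}\le C_s(3/4)^{J_s}n_s.$$

Let $J_s=J(s,w,h)$ be the least integer with $C_s(3/4)^{J_s}\le2^{-s-1}/C_{s+1}$. The sizes then strictly decrease, so the process terminates. Also $C_sn_s\le2^{-s}n$ for $s\ge1$.

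It remains to choose $h$. Every primitive recursive function is bounded by some $F_l$ applied to the sum of its arguments plus two [27]. The function $J$ is primitive recursive in all three arguments jointly. We can therefore fix $h\geq1$ so that

$$J(s,w,h')\le F_h(s+w+h'+2)\quad\text{for all }s,w,h',$$

and in particular for $h'=h$. Since $F_h^{(a+1)}(0)\ge F_h(a)$, it follows that

$$|M_h\cap[0,J_s]|\le s+w+h+4.$$

The whole description thus has length at most

$$C_0\,n\,(w+h+4)+\sum_{s\ge1}2^{-s}\,n\,(s+w+h+4).$$

This is at most $n$ times a primitive recursive function of $w$, as required. ∎
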